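\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}[3]{\{#1,#2,#3\}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}

\title[Finite and properly infinite parts of JBW$^*$-triples]{A short proof of the decomposition of JBW$^*$-triples into finite and properly infinite parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamhalter, Kalenda and Peralta refined the Horn--Neher representation of a JBW$^*$-triple by sorting its summands into four parts, according to finiteness and to the presence of a unitary element. We give a short proof of their theorem, including the explicit form of each part. It rests on two elementary lemmata about complete tripotents. One shows that every reflexive triple is finite. The other excludes unwanted direct summands without describing any of them.
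\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra splits into a finite and a properly infinite summand, and the difference between the two can be seen in the unit ball. By Kadison's theorem \cite{Kad} the extreme points of the ball are the maximal partial isometries. H.~Choda, Y.~Kijima and Y.~Nakagami \cite{CKN} showed that all of them are unitary precisely when the algebra is finite. This condition makes sense without equivalence of projections, and J.~Hamhalter, O.F.K.~Kalenda and A.M.~Peralta \cite{HKP} based on it a notion of finiteness for JBW$^*$-triples.

Their main structural result \cite[Theorem 7.1]{HKP} refines the classification due to G.~Horn and E.~Neher \cite{Horn2,HN}. It writes any JBW$^*$-triple as the sum of four explicitly described parts. Two are JBW$^*$-algebras, one finite and one properly infinite. The other two, again one finite and one properly infinite, have no JBW$^*$-algebra as a nonzero direct summand. The theorem and the notion behind it have since been used in \cite{KPP,HKP2}.

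The original proof, the only one we know of, comes out of a detailed study of the individual summands, which yields much additional information. That study describes direct summands, constructs tripotents with prescribed supports, and analyzes the ranges of projections in $L^\infty(\mu)\vt B(H)$ as spaces of vector-valued functions. For finite-dimensional triples it relies on a Hilbert space representation of the Jordan algebra generated by a complete tripotent \cite[Lemma 6.3]{HKPP}.

The aim of this note is to prove the theorem directly. Our starting point is the same as in \cite{HKP}, namely the Horn--Neher representation. Apart from it we use only basic facts on Peirce spaces, ideals, projections and Bochner spaces, and no result of \cite{HKP}. Three observations replace the tools listed above.
\begin{itemize}
\item If $u$ is complete but not unitary in the Peirce-$2$ space of $e$, then the same holds for $P_2(u)e$ in the Peirce-$2$ space of $u$. Iteration produces a copy of $c_0$. This settles spin factors and all finite-dimensional factors at once.
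\item A finite JBW$^*$-algebra which is a direct summand lies in the Peirce-$2$ space of every complete tripotent. So it is enough to exhibit complete tripotents whose Peirce-$2$ spaces have zero intersection.
\item For the fixed points of an involution $\alpha$, finiteness is the assertion that a certain corner $\alpha(r)Wr$ contains a nonzero symmetric element whenever $r\ne0$. This takes only a short computation.
\end{itemize}

The first observation is a triple version of the wandering subspace argument for isometries. In finite dimensions its conclusion is also contained in the classical theory \cite{Loos}. That complete tripotents are unitary in the continuous summand $H(W,\alpha)$ goes back to L.J.~Bunce and A.M.~Peralta \cite[Lemma 2.6]{BP}, as noted in \cite[\S5.2]{HKP}. The reduction to central involutions is the one of \cite[Lemma 5.1]{HKP}, and antisymmetric tripotents of corank one appear in \cite[\S5.5]{HKP}. Our treatment of right ideals is ordinary comparison theory, in the spirit of \cite{CKN} and \cite[\S4]{HKP}.

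The note is arranged as follows. The rest of this section fixes notation and states the results we quote. Section~\ref{sec:tests} contains the first two observations. Sections~\ref{sec:pV}--\ref{sec:exc} go through the summands of the Horn--Neher representation, and the theorem is stated and proved in Section~\ref{sec:final}.

\subsection{Tripotents and Peirce spaces}

We refer to \cite{CR,Loos} for the basic theory. In a JB$^*$-triple $E$ we write $L(a,b)x=\J abx$ and $Q(a)x=\J axa$. A \emph{tripotent} is an element $u$ with $\J uuu=u$. It decomposes $E$ into the Peirce spaces $E_j(u)=\ker(L(u,u)-\frac j2)$, $j=0,1,2$. The corresponding projections $P_j(u)$ are fixed polynomials in $L(u,u)$, and $P_2(u)=Q(u)^2$. The Peirce rules say that
$$\J{E_j(u)}{E_k(u)}{E_l(u)}\subset E_{j-k+l}(u)$$
(a space with any other index being zero) and that $L(a,b)=L(b,a)=0$ for $a\in E_2(u)$, $b\in E_0(u)$. In particular, for tripotents $u$ and $e$,
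\begin{equation}\label{eq:incl}
u\in E_2(e)\ \Longrightarrow\ E_2(u)\subset E_2(e)\ \text{ and }\ E_0(e)\subset E_0(u).
\end{equation}

A tripotent $u$ is \emph{complete} if $E_0(u)=\{0\}$ and \emph{unitary} if $E_2(u)=E$. Thus a tripotent $u\in E_2(e)$ is complete in $E_2(e)$ if and only if $P_0(u)P_2(e)=0$, and it is unitary in $E_2(e)$ if and only if $e\in E_2(u)$. Tripotents $u,v$ are \emph{orthogonal} if $L(u,v)=0$. An infinite sequence of mutually orthogonal nonzero tripotents spans a copy of $c_0$ \cite[Lemma 1.3]{FR}.

\subsection{Direct summands}

All direct sums below are $\ell_\infty$-sums, and isomorphisms are triple isomorphisms. The direct summands of a JBW$^*$-triple $M$ are exactly its weak$^*$-closed ideals \cite[\S4]{Horn1}. We denote by $P_I$ the canonical projection onto a direct summand $I$. Peirce spaces in a direct sum are computed coordinatewise, so $I_j(P_Iu)=I\cap M_j(u)$.

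A JBW$^*$-triple is isomorphic to a JBW$^*$-algebra if and only if it has a unitary tripotent \cite[Theorem 4.1.55]{CR}. We then simply call it a JBW$^*$-algebra. A direct summand of this kind will be called an \emph{algebra summand}.

\subsection{The Horn--Neher representation}\label{subsec:HN}

A von Neumann algebra carries the triple product $\frac12(xy^*z+zy^*x)$. It is \emph{continuous} if it has no nonzero abelian projection. By an \emph{involution} on a von Neumann algebra $W$ we mean a linear $*$-anti-automorphism $\alpha$ with $\alpha^2=\mathrm{id}$. It is \emph{central} if it fixes the center pointwise. Its set of fixed points is denoted by $H(W,\alpha)$.

By \cite{Horn2,HN}, every JBW$^*$-triple is isomorphic to
\begin{equation}\label{eq:HN}
\Big(\bigoplus_k A_k\vt C_k\Big)\oplus H(W,\alpha)\oplus pV .
\end{equation}
Here the $A_k$ are abelian von Neumann algebras, the $C_k$ are Cartan factors, $W$ and $V$ are continuous von Neumann algebras, $\alpha$ is an involution on $W$ and $p\in V$ is a projection. Splitting the $A_k$ further, we may assume that $A_k=L^\infty(\mu_k)$ with probability measures $\mu_k$.

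The Cartan factors of types $1$, $2$ and $3$ are $B(H,K)$ and the spaces $B(H)_a$ and $B(H)_s$ of antisymmetric and symmetric operators. Those of type $4$ are the spin factors, which are reflexive JBW$^*$-algebras of operators. The factors of types $5$ and $6$ are finite-dimensional, and the latter is a JBW$^*$-algebra. For $C\subset B(K)$ the space $A\vt C$ is the weak$^*$ closure of $A\otimes C$ in $A\vt B(K)$, and for finite-dimensional $C$ it is $A\otimes C$.

If $C$ is reflexive, we identify
\begin{equation}\label{eq:Bochner}
L^\infty(\mu)\vt C=L^\infty(\mu,C),
\end{equation}
the Bochner space with pointwise operations. This is clear when $\dim C<\infty$, so let $C\subset B(K)$. The space $L^\infty(\mu,C)$ is the dual of $L^1(\mu,C^*)$ \cite[Theorem IV.1.1]{DU}, and $L^\infty(\mu)\otimes C$ is weak$^*$ dense in it because it separates the points of this predual. The pointwise action on $L^2(\mu,K)$ is isometric. It is also weak$^*$ continuous, since vector functionals are given by elements of $L^1(\mu,C^*)$. Its image is therefore $L^\infty(\mu)\vt C$.

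\section{Complete tripotents and finiteness}\label{sec:tests}

Following \cite{HKP}, we call a JBW$^*$-triple $M$ \emph{finite} if, for each tripotent $e\in M$, every complete tripotent of $M_2(e)$ is unitary in $M_2(e)$. We call $M$ \emph{properly infinite} if none of its nonzero direct summands is finite. The zero triple has both properties.

\begin{lemma}\label{L:sums}
Each of the following properties holds for a direct sum $\bigoplus_k F_k$ of JBW$^*$-triples if and only if it holds for all $F_k$: being finite; being a JBW$^*$-algebra; being properly infinite; having no nonzero algebra summand.
\end{lemma}

\begin{proof}
The first two properties are checked coordinatewise, and the last two obviously pass to direct summands. Let $I$ be a nonzero direct summand of the sum and take $x\in I$ with a nonzero coordinate $x_k$. Then $\J x{x_k}{x_k}=\J{x_k}{x_k}{x_k}$ is a nonzero element of $I\cap F_k$. So this weak$^*$-closed ideal is a nonzero direct summand of both $I$ and $F_k$. It is finite if $I$ is finite, and it is a JBW$^*$-algebra if $I$ is one.
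\end{proof}

The next lemma shows that a failure of finiteness reproduces itself.

\begin{lemma}\label{L:descent}
Let $e$ be a tripotent in a JB$^*$-triple $E$ and let $u$ be a complete non-unitary tripotent of $E_2(e)$. Then $a=P_2(u)e$ is a complete non-unitary tripotent of $E_2(u)$, and $b=e-a$ is a nonzero tripotent orthogonal to $a$.
\end{lemma}

\begin{proof}
We may assume that $E=E_2(e)$. Then $E_0(u)=\{0\}$ and $e\notin E_2(u)$, so $0\neq b\in E_1(u)$. In the identity
$$\mathrm{id}=L(e,e)=\big(L(a,a)+L(b,b)\big)+L(a,b)+L(b,a)$$
the three terms on the right map $E_j(u)$ into $E_j(u)$, $E_{j+1}(u)$ and $E_{j-1}(u)$, respectively. Hence
$$L(a,b)=L(b,a)=0,\qquad L(a,a)+L(b,b)=\mathrm{id}.$$
Evaluating the last equality at $a$ and at $b$, we see that $a$ and $b$ are orthogonal tripotents. The same equality gives $E_0(a)=E_2(b)$.

If $x\in E_2(u)\cap E_0(a)$, then $Q(b)x\in E_0(u)=\{0\}$ and so $x=Q(b)^2x=0$. Thus $a$ is complete in $E_2(u)$. It is not unitary there, since $u\in E_2(a)$ would give $b\in E_0(a)\subset E_0(u)=\{0\}$ by \eqref{eq:incl}.
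\end{proof}

\begin{prop}\label{P:reflexive}
If $C$ is a reflexive JB$^*$-triple and $\mu$ is a probability measure, then $C$ and $L^\infty(\mu,C)$ are finite.
\end{prop}

\begin{proof}
Suppose that $e_0\in C$ is a tripotent and $e_1$ is a complete non-unitary tripotent of $C_2(e_0)$. By Lemma~\ref{L:descent} and induction, $e_{n+1}=P_2(e_n)e_{n-1}$ is a complete non-unitary tripotent of $C_2(e_n)$, and
$$b_n=e_{n-1}-e_{n+1}\in C_2(e_{n-1})\cap C_0(e_{n+1})$$
is a nonzero tripotent for each $n\ge1$. The spaces $C_2(e_n)$ decrease, so $b_m\in C_2(e_{n+1})$ whenever $m\ge n+2$. Therefore $b_1,b_3,b_5,\dots$ are mutually orthogonal and span a copy of $c_0$. This contradicts reflexivity, so $C$ is finite.

Now let $M=L^\infty(\mu,C)$, let $e\in M$ be a tripotent and let $u$ be a complete tripotent of $M_2(e)$. Almost all values of $e$ and $u$ lie in a separable closed subtriple $F\subset C$. Apply $P_0(u)P_2(e)=0$ to the constant functions with values in a countable dense subset of $F$. It follows that $u(\omega)$ is complete in $F_2(e(\omega))$ for almost all $\omega$. As $F$ is reflexive, the first part gives $e(\omega)\in F_2(u(\omega))$ for these $\omega$. Hence $e\in M_2(u)$.
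\end{proof}

\begin{remark}
If $e_0=1$ and $e_1=S$ is a non-unitary isometry of a Hilbert space, the construction gives $b_{2n+1}=S^n(1-SS^*)S^{*n}$. These are the projections occurring in the Wold decomposition of $S$.
\end{remark}

The following lemma is our only tool for proving that a given triple is properly infinite.

\begin{lemma}\label{L:test}
Let $(u_i)$ be a nonempty family of complete tripotents in a JBW$^*$-triple $M$ such that $\bigcap_i M_2(u_i)=\{0\}$.
\begin{enumerate}[$(a)$]
\item If all the $u_i$ lie in $M_2(e)$ for one tripotent $e$, then $M$ is properly infinite.
\item If $M$ is finite, then it has no nonzero algebra summand.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a finite direct summand, and suppose that $f\in I$ is a tripotent with $P_Iu_i\in I_2(f)$ for all $i$. Each $P_Iu_i$ is complete in $I$, hence complete in $I_2(f)$, hence unitary in $I_2(f)$. So $f\in I_2(P_Iu_i)\subset M_2(u_i)$ for all $i$, and $f=0$. Then the complete tripotents $P_Iu_i$ of $I$ vanish, which means that $I=\{0\}$.

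For $(a)$, apply this to any finite direct summand $I$ and $f=P_Ie$. For $(b)$, apply it to any algebra summand $I$ and a unitary tripotent $f$ of $I$.
\end{proof}

\section{Right ideals of von Neumann algebras}\label{sec:pV}

Let $M$ be a weak$^*$-closed subtriple of a von Neumann algebra $V$. Its tripotents are partial isometries, and
$$P_2(u)x=uu^*xu^*u,\qquad P_0(u)x=(1-uu^*)x(1-u^*u).$$
Given tripotents $e\in M$ and $u\in M_2(e)$, consider the projections
\begin{equation}\label{eq:lr}
l=ee^*-uu^*,\qquad r=e^*e-u^*u .
\end{equation}
Then $P_0(u)P_2(e)x=lxr$. So \emph{$M$ is finite as soon as $lMr=\{0\}$ always implies $l=r=0$.}

We write $\sim$ for Murray--von Neumann equivalence and $c(q)$ for the central support of a projection $q$. We need the following standard facts \cite[Chapter 6]{KR}, \cite[\S V.1]{Tak}. Equivalent projections have the same central support, and $qVx=\{0\}$ implies $c(q)x=0$. A projection equivalent to a subprojection of a finite one is finite. For any $q$ there is a central projection $z$ such that $zq$ is finite and $(1-z)q$ is zero or properly infinite. A properly infinite projection is the sum of two orthogonal projections equivalent to it.

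\begin{prop}\label{P:pV}
Let $p\in V$ be a projection and $M=pV$. If $p$ is finite, then $M$ is finite. If $p$ is properly infinite, then $M$ is properly infinite.
\end{prop}

\begin{proof}
Let $p$ be finite and let $lMr=\{0\}$ in \eqref{eq:lr}. Since $l\le p$, we have $lVr=\{0\}$. So $z=1-c(l)$ satisfies $zl=0$ and $zr=r$, and
$$ze^*e\sim zee^*=zuu^*\sim zu^*u\le ze^*e .$$
The projections $e^*e\sim ee^*\le p$ are finite, whence $r=zr=0$. Now $ee^*\sim e^*e=u^*u\sim uu^*\le ee^*$ gives $l=0$.

Let $p$ be properly infinite. Write $p=p_1+p_2$ with $p_i\sim p$, and choose $u_i$ with $u_iu_i^*=p$ and $u_i^*u_i=p_i$. Both $u_i$ are complete in $M$ and lie in $M_2(p)=pVp$. The spaces $M_2(u_i)=pVp_i$ have zero intersection, so Lemma~\ref{L:test}$(a)$ applies.
\end{proof}

\begin{prop}\label{P:pVsplit}
Any triple $pV$ is isomorphic to $V_1\oplus V_2\oplus p_3V_3\oplus p_4V_4$, where the $V_i$ are von Neumann algebras, $V_1$ and $p_3$ are finite, each of $V_2$ and $p_4$ is zero or properly infinite, and $p_3V_3\oplus p_4V_4$ has no nonzero algebra summand.
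\end{prop}

\begin{proof}
Let $z$ be the sum of a maximal orthogonal family of nonzero central projections $z_k$ with $z_k\sim z_kp$. Then there is $v$ with $v^*v=z$ and $vv^*=zp$, and $x\mapsto vx$ is an isomorphism of $zV$ onto $zpV$.

Let $u$ be a unitary tripotent of a direct summand of $(1-z)pV$. Then $L(u,u)$ is the identity on that summand and zero on its complement in $pV$. So the Peirce-$1$ space of $u$ in $pV$ vanishes, that is,
$$uu^*V(1-u^*u)=\{0\}=(p-uu^*)Vu^*u .$$
For $y=c(uu^*)=c(u^*u)\le 1-z$ this yields $y=u^*u$ and $yp=uu^*$. Thus $y\sim yp$, and $y=0$ by maximality. Hence $(1-z)pV$ has no nonzero algebra summand.

It remains to split the projections $z\in zV$ and $(1-z)p\in(1-z)V$ centrally into their finite and properly infinite parts.
\end{proof}

\section{Symmetric and antisymmetric summands}\label{sec:sym}

We first separate the central part of an involution.

\begin{lemma}\label{L:central}
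Let $\alpha$ be an involution on $W$. There are central projections $w,z$ such that $\alpha$ restricts to a central involution on $wW$ and $H(W,\alpha)$ is isomorphic to $H(wW,\alpha)\oplus zW$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal central projection $z$ with $z\alpha(z)=0$. Put $w=1-z-\alpha(z)$, so that $\alpha(w)=w$. If $y\le w$ is a central projection, then $z'=z+y(1-\alpha(y))$ also satisfies $z'\alpha(z')=0$. Hence $y\le\alpha(y)$, and applying $\alpha$ we get $y=\alpha(y)$. So $\alpha$ is central on $wW$. The required isomorphism is $x\mapsto(wx,zx)$, with inverse $(x_1,x_2)\mapsto x_1+x_2+\alpha(x_2)$.
\end{proof}

Let $A$ be an abelian von Neumann algebra and $H=\ell^2(\Gamma)$. We view the elements of $A\vt B(H)$ as matrices $(x_{jk})_{j,k\in\Gamma}$ over $A$ and denote the matrix units by $\eps_{jk}$. Transposition $\tau$ is an involution on this algebra. The weak$^*$ continuous projections $\frac12(\mathrm{id}\pm\tau)$ show that $A\vt B(H)_s$ and $A\vt B(H)_a$ consist of all its symmetric and all its antisymmetric matrices, respectively.

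\begin{prop}\label{P:sym}
The triple $M=H(W,\alpha)$ is a finite JBW$^*$-algebra in each of the following cases:
\begin{enumerate}[$(a)$]
\item $W=A\vt B(H)$ and $\alpha=\tau$, so that $M=A\vt B(H)_s$;
\item $W$ is continuous and $\alpha$ is central.
\end{enumerate}
\end{prop}

\begin{proof}
The unit of $W$ is a unitary tripotent of $M$. Since $\alpha(x^*x)=xx^*$ for $x\in M$, we have $l=\alpha(r)$ in \eqref{eq:lr}. So it suffices to show that a projection $r\in W$ with $\alpha(r)Mr=\{0\}$ is zero.

$(a)$ For every $j$ we have $\eps_{jj}\in M$, so $\alpha(r)\eps_{jj}r=0$. The $(j,j)$ entry of this matrix is $r_{jj}^2$. Thus the positive matrix $r$ has zero diagonal, and $r=0$.

$(b)$ The corner $X=\alpha(r)Wr$ is invariant under $\alpha$ and meets $M$ only in zero. Hence $\alpha(x)=-x$ for all $x\in X$. For $x\in X$ and $a\in rWr$ we have $xa\in X$, so $xa=-\alpha(xa)=\alpha(a)x$. Consequently, for $a,b\in rWr$,
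$$xab=\alpha(a)xb=\alpha(a)\alpha(b)x=\alpha(ba)x=xba .$$
This means that $\alpha(r)W(ab-ba)=\{0\}$, so $c(\alpha(r))(ab-ba)=0$. But $c(\alpha(r))=\alpha(c(r))=c(r)\ge r$, and therefore $ab=ba$. So $r$ is abelian, and $r=0$ because $W$ is continuous.
\end{proof}

\begin{prop}\label{P:antisym}
Let $M=L^\infty(\mu)\vt B(H)_a$.
\begin{enumerate}[$(a)$]
\item If $\dim H$ is finite and even, $M$ is a finite JBW$^*$-algebra.
\item If $\dim H$ is finite and odd, $M$ is finite and has no nonzero algebra summand.
\item If $\dim H$ is infinite, $M$ is a properly infinite JBW$^*$-algebra.
\end{enumerate}
\end{prop}

\begin{proof}
Finiteness in $(a)$ and $(b)$ follows from Proposition~\ref{P:reflexive}. If $S\subset\Gamma$ has even or infinite cardinality, split it into disjoint pairs $(j,k)$ and set $u_S=\sum(\eps_{jk}-\eps_{kj})\in M$. Then $u_S^*u_S=u_Su_S^*=\sum_{j\in S}\eps_{jj}$. In cases $(a)$ and $(c)$ we obtain a unitary tripotent $u_\Gamma$.

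In cases $(b)$ and $(c)$ put $u_i=u_{\Gamma\setminus\{i\}}$ for $i\in\Gamma$. Antisymmetric matrices have zero diagonal, so $P_0(u_i)x=\eps_{ii}x\eps_{ii}=0$ for $x\in M$, and $u_i$ is complete. Every element of $M_2(u_i)$ has zero $i$-th row, so $\bigcap_iM_2(u_i)=\{0\}$. Now apply Lemma~\ref{L:test}, with $e=u_\Gamma$ in case $(c)$.
\end{proof}

\section{Spin and exceptional summands}\label{sec:exc}

The Cartan factor of type $5$ is the space of rows $x=(x_1,x_2)$ over the complex octonions, with the triple product $\frac12(x(y^*z)+z(y^*x))$. Here $y^*$ is the conjugate transpose and the products are matrix products. The only property of the octonions that we need is that they have a self-adjoint unit $1$.

\begin{prop}\label{P:exc}
Let $C$ be a Cartan factor and $M=L^\infty(\mu,C)$. If $C$ is of type $4$ or $6$, then $M$ is a finite JBW$^*$-algebra. If $C$ is of type $5$, then $M$ is finite and has no nonzero algebra summand.
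\end{prop}

\begin{proof}
In all three cases $M$ is finite by Proposition~\ref{P:reflexive}. For types $4$ and $6$, a unitary tripotent of $C$ gives a constant unitary tripotent of $M$. For type $5$, the constant functions $u_1=(1,0)$ and $u_2=(0,1)$ satisfy
$$L(u_1,u_1)x=(x_1,\tfrac12x_2),\qquad L(u_2,u_2)x=(\tfrac12x_1,x_2).$$
So they are complete tripotents with $M_2(u_1)\cap M_2(u_2)=\{0\}$, and Lemma~\ref{L:test}$(b)$ applies.
\end{proof}

\section{Assembling the representation}\label{sec:final}

We can now prove \cite[Theorem 7.1]{HKP}. In the statement any index set may be empty and any summand may be zero.

\begin{thm}\label{T:main}
Every JBW$^*$-triple is isomorphic to an $\ell_\infty$-sum $N_1\oplus N_2\oplus N_3\oplus N_4$ with the following properties.
\begin{enumerate}[$(a)$]
\item $N_1$ is a finite JBW$^*$-algebra, and
$$N_1=V_1\oplus\bigoplus_{j\in J}L^\infty(\mu_j,C_j)\oplus\bigoplus_{\lambda\in\Lambda}A_\lambda\vt B(H_\lambda)_s\oplus H(W,\alpha).$$
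Here $V_1$ is a finite von Neumann algebra and the $\mu_j$ are probability measures. Each $C_j$ is a spin factor, a finite-dimensional Cartan factor of type $3$ or $6$, or $B(H)_a$ with $\dim H$ finite and even. The $A_\lambda$ are abelian von Neumann algebras, the Hilbert spaces $H_\lambda$ are infinite-dimensional, and $\alpha$ is a central involution on a continuous von Neumann algebra $W$.
\item $N_2$ is a properly infinite JBW$^*$-algebra, and
$$N_2=V_2\oplus\bigoplus_{\theta\in\Theta}A_\theta\vt B(H_\theta)_a .$$
Here $V_2$ is zero or a properly infinite von Neumann algebra, the $A_\theta$ are abelian von Neumann algebras, and the Hilbert spaces $H_\theta$ are infinite-dimensional.
\item $N_3$ is finite, has no nonzero algebra summand, and
$$N_3=p_3V_3\oplus\bigoplus_{\delta\in\Delta}L^\infty(\nu_\delta,D_\delta).$$
Here $p_3$ is a finite projection in a von Neumann algebra $V_3$ and the $\nu_\delta$ are probability measures. Each $D_\delta$ is the Cartan factor of type $5$, or $B(H)_a$ with $\dim H$ finite, odd and at least $3$.
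\item $N_4$ is properly infinite and has no nonzero algebra summand. It is zero or equals $p_4V_4$ for a properly infinite projection $p_4$ in a von Neumann algebra $V_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Start from \eqref{eq:HN}. By Lemma~\ref{L:central} we may assume that $\alpha$ is central, at the cost of an additional summand which is a von Neumann algebra.

A summand $A\vt B(H,K)$ has the form $qU$ or $Uq$, where $U$ is the tensor product of $A$ with the algebra of operators on the larger of the two Hilbert spaces, and $q\in U$ is a projection. The space $Uq$ is a right ideal of the opposite algebra, which has the same triple product. Hence these summands, the additional von Neumann algebra and the last summand of \eqref{eq:HN} combine into a single triple $pV$, where $V$ is now an arbitrary von Neumann algebra. Decompose it as $V_1\oplus V_2\oplus p_3V_3\oplus p_4V_4$ by Proposition~\ref{P:pVsplit}.

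What remains is $H(W,\alpha)$ and the summands $L^\infty(\mu)\vt C$ with $C$ of types $2$--$6$. Rewrite those with reflexive $C$ by \eqref{eq:Bochner}, and discard $B(H)_a=\{0\}$ if $\dim H=1$. Each summand now appears in exactly one of the lists $(a)$--$(d)$, and this defines $N_1,\dots,N_4$.

Every individual summand has the properties claimed for its list. For $V_1$, $V_2$, $p_3V_3$ and $p_4V_4$ this follows from Propositions~\ref{P:pV} and~\ref{P:pVsplit}. For $H(W,\alpha)$ and type $3$ it is Proposition~\ref{P:sym}, for type $2$ it is Proposition~\ref{P:antisym}, and for types $4$, $5$ and $6$ it is Proposition~\ref{P:exc}. By Lemma~\ref{L:sums} these properties pass to the sums $N_1,\dots,N_4$.
\end{proof}

\end{document}
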